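\documentclass[11pt,a4paper]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\li}{li}

\title[Strongly 2-primitive sets]{Further Terms for Strongly 2-Primitive Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F(n)$ be the maximum size of a set of integers in $[1,n]$ no member of which divides a product of two, possibly equal, other members. Chojecki proved that $F(n)-\pi(n)\sim\frac{27}{2}n^{2/3}/(\log n)^2$. We expand this difference to all orders in $1/\log n$, and show that it exceeds the best packing of prime triples by $(3125/6+o(1))n^{3/5}/(\log n)^3$. We also prove
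\[
 F(n)\leq\#\{b>1:b^2\leq nP^-(b)\}-(C+o(1))\frac{n^{\alpha}}{(\log n)^4},
 \qquad \alpha=0.5614\ldots,
\]
with equality under the Riemann hypothesis. Here $P^-(b)$ is the least prime factor of $b$, and $\alpha$ and $C>0$ are given explicitly by Buchstab's function.
\end{abstract}

\maketitle

\section{Introduction}

A set $A$ of positive integers is \emph{strongly $2$-primitive} if $a\nmid bc$ for all $a,b,c\in A$ with $a\notin\{b,c\}$. Write $F(n)$ for the maximum size of such a set in $[1,n]$. Erd\H{o}s \cite{Erdos1938} showed that $F(n)-\pi(n)$ has order $n^{2/3}/(\log n)^2$, and asked for an asymptotic formula \cite{Erdos1969,Bloom}. Chojecki \cite{Chojecki} recently answered this with
\begin{equation}\label{eq:known}
 F(n)=\pi(n)+\left(\frac{27}{2}+o(1)\right)\frac{n^{2/3}}{(\log n)^2}.
\end{equation}
We determine what lies behind the $o(1)$. Let $P^-(b)$ be the least prime factor of $b$, and put
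\[
 \mathcal B=\{b>1:b^2\leq nP^-(b)\},\qquad N(n)=|\mathcal B|.
\]
Let $N_j(n)$ count the members of $\mathcal B$ with exactly $j$ prime factors, counted with multiplicity. Then $N_1(n)=\pi(n)$, and for fixed $j$ we shall see that
\begin{equation}\label{eq:layers}
 N_j(n)\sim\frac{(2j-1)^{2j-1}}{j!}\,\frac{n^{j/(2j-1)}}{(\log n)^j}.
\end{equation}
The case $j=2$ is the second term of \eqref{eq:known}. A greedy argument gives $F(n)\leq N(n)$, so one might expect every $N_j$ to appear in $F$, and $F(n)=N(n)+O(n^{1/2+\varepsilon})$. This is false: the pattern breaks down between $j=4$ and $j=5$.

Let $\omega$ be Buchstab's function, defined by $s\omega(s)=1$ on $[1,2]$ and $(s\omega(s))'=\omega(s-1)$ for $s>2$. Let $s_0=3.565\ldots$ solve $s_0\omega(s_0)=2$; explicitly,
$\log(s_0-1)+\int_2^{s_0-1}t^{-1}\log(t-1)\,dt=1$. Set
\[
 \beta=\frac1{2s_0+1}=0.1229\ldots,\qquad
 \alpha=\frac{1+\beta}{2}=0.5614\ldots,\qquad
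 C=\frac{\omega(s_0-1)^2}{s_0\beta^6}.
\]

\begin{theorem}\label{thm:main}
Unconditionally, $F(n)\leq N(n)-(C+o(1))n^\alpha/(\log n)^4$. If the Riemann hypothesis holds, then this is an equality, and
\[
 F(n)=\pi(n)+N_2(n)+N_3(n)+N_4(n)-(C+o(1))\frac{n^\alpha}{(\log n)^4}.
\]
\end{theorem}

The third term needs no hypothesis if the second is described combinatorially. Call a family of $3$-element sets of primes a \emph{packing} if each set has product at most $n$ and no two sets share two primes. Let $T(n)$ be the maximum size of a packing. The lower bounds of Erd\H{o}s and Chojecki both come from packings.

\begin{theorem}\label{thm:uncond}
Unconditionally,
\[
 F(n)=\pi(n)+T(n)+\left(\frac{3125}{6}+o(1)\right)\frac{n^{3/5}}{(\log n)^3},
\]
and $0\leq N_2(n)-T(n)\ll n^{2/3}e^{-c\sqrt{\log n}}$ for some $c>0$. In particular, there is an asymptotic expansion to all orders
\[
 F(n)-\pi(n)\sim\frac{n^{2/3}}{(\log n)^2}
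 \left(\frac{27}{2}+\frac{81}{\log n}+\cdots\right).
\]
\end{theorem}

A zero-free half-plane suffices to replace $T(n)$ by $N_2(n)=\#\{p\leq q:pq^2\leq n\}$.

\begin{theorem}\label{thm:quasi}
If $\zeta(s)\neq0$ for $\Re s>7/8$, then for every $\varepsilon>0$,
\[
 F(n)=\pi(n)+N_2(n)+N_3(n)+O(n^{115/192+\varepsilon}).
\]
The error term is smaller than $N_3(n)$ by a power of $n$, since $115/192<3/5$.
\end{theorem}

The hypothesis of Theorem~\ref{thm:quasi} is part of the main theorem of the preprint \cite{OpenAI}. A proof of the Riemann hypothesis has since been announced \cite{Alpoge}, and a formal verification has been reported \cite{Lean}. Granting these results, all three theorems are unconditional. We have not checked them, and so keep the dependence visible.

The upper bound starts from the greedy factorisation used by Pach and S\'andor \cite{PS}, and follows Erd\H{o}s in bounding $F(n)$ by the size of a multiplicative basis. The composite members of $\mathcal B$ are the numbers $pu$, where $1<u\leq\sqrt{n/p}$ and $u$ has no prime factor below $p$. For the lower bound we give almost every such $u$ a partner $v>\sqrt{n/p}$ with the same restriction on its prime factors, and take the products $puv$. For large $p$ we do this by fixing the sum of the indices of three primes. For small $p$ we match greedily, never pairing two composites. The matching starts to fail when such composites outnumber the primes near $\sqrt{n/p}$, which happens at $p=n^\beta$. An exchange in the basis shows that the resulting loss is unavoidable.

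The letters $p,q,r,\ell$ denote primes, $n$ is large, and
\[
 L=\log n,\qquad y=n^{1/3},\qquad P=n^{1/5}L^{100},\qquad Q_p=\sqrt{n/p}.
\]
An integer $u>1$ is \emph{$p$-rough} if $P^-(u)\geq p$, and $\Phi(x,p)$ counts such $u\leq x$. Thus
\begin{equation}\label{eq:N}
 N(n)=\pi(n)+\sum_{p\leq P}\Phi(Q_p,p)+\sum_{P<p\leq y}\bigl(\pi(Q_p)-\pi(p)+1\bigr).
\end{equation}
We use the classical error terms in the prime number theorem and the upper bound sieve; see \cite{MV}. By the latter, an interval of length $H\geq n^{1/20}$ contains $O(H/L)$ integers with no prime factor below $n^{1/10}$. In particular,
\begin{equation}\label{eq:BT}
 \sum_{x\leq\ell\leq xe^d}\frac1\ell\ll\frac dL
 \qquad(x\geq n^{1/10},\ d\geq n^{-1/25}).
\end{equation}

\section{The upper bound}

A divisor of $a\in A$ is \emph{private} if it divides no other member of $A$. A \emph{basis} is a set such that every positive integer up to $n$ is a product of two of its members. The first lemma is a form of Erd\H{o}s's argument; compare \cite{Chojecki,PS}.

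\begin{lemma}[Private divisor]\label{lem:private}
A set $A$ is strongly $2$-primitive if and only if, in every factorisation $a=de$ of a member of $A$, at least one factor is private. Hence $F(n)\leq|\mathcal B'|$ for every basis $\mathcal B'$.
\end{lemma}

\begin{proof}
We have $a\mid bc$ exactly when $a=de$ for some $d\mid b$ and $e\mid c$. For the last assertion, send each $a$ to a private divisor in $\mathcal B'$. This map is injective.
\end{proof}

\begin{lemma}[Greedy basis]\label{lem:greedy}
Every $a\leq n$ can be written as $a=bb'$ with $b,b'\in\mathcal B\cup\{1\}$, in such a way that if either factor is composite, say $b=pu$ with $p=P^-(b)$, then the other has a $p$-rough divisor $v\geq u$.
\end{lemma}

\begin{proof}
Start with two empty products. Take the prime factors of $a$ in nonincreasing order, and multiply each into the product that is currently smaller. If $b=pu$ is composite, the last prime it received was $p$. Just before that step the two products were $u$ and some $v\geq u$, both $p$-rough. Hence $pu^2\leq puv\leq n$, and $b\in\mathcal B$. Prime factors of $a$ lie in $\mathcal B$ trivially.
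\end{proof}

\begin{lemma}[Layers]\label{lem:layers}
Formula \eqref{eq:layers} holds, and $\sum_{i\geq j}N_i(n)\leq n^{j/(2j-1)}$.
\end{lemma}

\begin{proof}
Put $w=n^{1/(2j-1)}$. A member $b$ of $\mathcal B$ with at least $j$ prime factors has $P^-(b)\leq w$, so $b\leq\sqrt{nw}=w^j$. This gives the inequality. In the same way, at most $w^{j-1/4}$ members have $P^-(b)\leq w^{1/2}$, and we ignore them.

A product of $j$ primes $wx_1,\ldots,wx_j$ lies in $\mathcal B$ exactly when $(x_1,\ldots,x_j)$ lies in $\Omega=\{(x_1\cdots x_j)^2\leq\min x_i\}$. Substituting $x_i=x_1t_i$ on the part where $x_1$ is least gives
\[
 \operatorname{vol}\Omega=\left(\int_1^\infty t^{-2j/(2j-1)}\,dt\right)^{j-1}=(2j-1)^{j-1}.
\]
Apply the prime number theorem in each dyadic box. Every box meeting $\Omega$ lies in $2\Omega$, so Chebyshev's bound justifies dominated convergence. We obtain $N_j(n)\sim(w/\log w)^j\operatorname{vol}(\Omega)/j!$, which is \eqref{eq:layers}.
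\end{proof}

Put $\kappa(s)=s\omega(s)-1$. This function is nondecreasing and Lipschitz, and $\kappa(s_0)=1$. It is the local ratio of rough composites to primes. We need this classical fact with a flexible error term.

\begin{lemma}[Rough composites]\label{lem:rough}
Suppose that $\delta\geq1/p$ and $|\pi(t)-\li(t)|\leq\delta t$ for all $t\geq p$. For $p\leq x\leq p^5$, the number of $p$-rough composites up to $x$ is
\[
 \int_p^x\kappa\left(\frac{\log t}{\log p}\right)\frac{dt}{\log t}+O(\delta x).
\]
\end{lemma}

\begin{proof}
Only $O(x/p)$ of these numbers are not squarefree. It therefore suffices to count, with weight $1/j!$, the ordered $j$-tuples of primes at least $p$ with product at most $x$, for $2\leq j\leq5$. Replace $d\pi(t)$ by $dt/\log t$ in one variable at a time. Each replacement costs $O(\delta x)$, since $1/t$ has bounded integral over $[p,p^5]$ for both measures. The result is
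\[
 \int_p^x\sum_{j\geq2}\frac1{j!}\chi^{*j}\left(\frac{\log t}{\log p}\right)\frac{dt}{\log p},
 \qquad \chi(s)=\frac{\mathbf 1_{s\geq1}}s.
\]
The function $W=\sum_{j\geq1}\chi^{*j}/j!$ satisfies $sW(s)=1+\int_0^{s-1}W$ for $s\geq1$, so $W=\omega$. The sum over $j\geq2$ is thus $\omega(s)-1/s=\kappa(s)/s$.
\end{proof}

Write $\kappa_p=\kappa(\log Q_p/\log p)$. If $p=n^\beta e^{-t}$ with $t=o(L)$, then
\begin{equation}\label{eq:kappa}
 \kappa_p-1=(1+o(1))\frac{\omega(s_0-1)}{2\beta^2}\,\frac tL.
\end{equation}
Since $\int_0^\infty t^2e^{-t/2}\,dt=16$, the prime number theorem gives
\begin{equation}\label{eq:D}
 D:=\sum_{n^\beta L^{-10}<p\leq n^\beta}\frac{Q_p}{\log Q_p}\,\frac{(\kappa_p-1)^2}{4}
 \sim\frac{n^\alpha}{s_0\beta^2L^2}\cdot\frac{\omega(s_0-1)^2}{\beta^4L^2}
 =C\frac{n^\alpha}{L^4}.
\end{equation}

\begin{proposition}\label{prop:upper}
There is a basis of size at most $N(n)-(1+o(1))D$.
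\end{proposition}

\begin{proof}
Put $\tau=L^{-2/3}$. For each $p$ in the sum \eqref{eq:D}, write $Q=Q_p$ and $\theta=(\kappa_p-1)/2$, so that $0\leq\theta\ll(\log L)/L$. Call a $p$-rough composite \emph{exceptional} if its two least prime factors $\ell_1\leq\ell_2$, counted with multiplicity, satisfy $\ell_2\leq e^\tau\ell_1$.

The interval $(Qe^{-\tau},Qe^\tau]$ contains $O(Q\tau^2/L^2)$ exceptional numbers $\ell_1\ell_2w$. Indeed, if $w=1$, both primes equal $\sqrt Q\,e^{O(\tau)}$. If $w>1$, then $w\geq p$, the sieve allows $O(\tau Q/(\ell_1\ell_2L))$ values of $w$, and we sum using \eqref{eq:BT}.

Starting from $\mathcal B$, make the following exchange for each $p$:
\begin{itemize}
\item delete $pu$ for every nonexceptional $p$-rough composite $u\in(Qe^{-\theta},Q]$;
\item insert $pv$ for every prime or exceptional $v\in(Q,Qe^\theta]$.
\end{itemize}
Then adjoin all positive integers up to $n^{0.55}$, and call the result $\mathcal B'$. By Lemma~\ref{lem:rough} with $\delta=L^{-4}$, the exchange at $p$ saves at least
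\[
 \frac Q{\log Q}\bigl(\kappa_p(1-e^{-\theta})-(e^\theta-1)\bigr)-O(QL^{-10/3})
 =\frac{Q\theta^2}{\log Q}-O(QL^{-10/3})
\]
elements. The errors sum to $O(n^\alpha L^{-13/3})$, so $\mathcal B'$ has the required size.

To see that $\mathcal B'$ is a basis, factor $a=bb'$ by Lemma~\ref{lem:greedy}, and suppose that $b=pu$ was deleted. With $v$ as in that lemma, $Qe^{-\theta}<u\leq v\leq b'<Qe^\theta$. Hence $b'=v$ and $a=puv$. If $v$ is prime or exceptional, we use $a=(pv)u$. Assume, then, that both $u$ and $v$ are nonexceptional composites; from now on their roles are symmetric.

Suppose that $\ell\mid u$ and $\ell'\mid v$ satisfy $e^{2\theta}\ell'\leq\ell\leq\sqrt u$. Then $u\ell'/\ell\leq Qe^{-\theta}$ and $v\ell/\ell'\ll Q^{3/2}/p<n^{0.54}$. So
\[
 a=(pu\ell'/\ell)(v\ell/\ell')
\]
is a factorisation in $\mathcal B'$. We may therefore assume that there is no such pair, even with $u$ and $v$ interchanged.

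Let $\ell_1<\ell_2$ and $\ell_1'<\ell_2'$ be the two least prime factors of $u$ and of $v$. Our assumption forces $|\log(\ell_1/\ell_1')|\leq2\theta$. Then $\ell_2>e^\tau\ell_1\geq e^{2\theta}\ell_1'$, so it also forces $\ell_2>\sqrt u$. Thus $u=\ell_1\ell_2$, and likewise $v=\ell_1'\ell_2'$. Now
\[
 \ell_1\ell_1'\leq e^{-\tau}\sqrt{uv}\leq Qe^{-\theta},
 \qquad \ell_2,\ell_2'\leq2Q/p<y.
\]
Both factors of $a=(p\ell_1\ell_1')(\ell_2\ell_2')$ therefore belong to $\mathcal B$, and neither was deleted.
\end{proof}

For Theorem~\ref{thm:uncond} we need a different bound. Let $T_1$ be the maximum size of a packing that uses only primes greater than $P$.

\begin{proposition}\label{prop:upper2}
We have $F(n)\leq\pi(n)+T_1+\sum_{p\leq P}\Phi(Q_p,p)+O(n/P^2)$.
\end{proposition}

\begin{proof}
Let $A\subseteq[1,n]$ be strongly $2$-primitive. Set aside the $O(n/P^2)$ members having a private divisor that is a square or is at most $n/P^2$. Factor each other member as in Lemma~\ref{lem:greedy}, and let $b$ be a private factor. For at most $\pi(n)+\sum_{p\leq P}\Phi(Q_p,p)$ members, $b$ is prime or $P^-(b)\leq P$.

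Each remaining member $a$ is divisible by a product $pqr$ of three primes greater than $P$, two from $b$ and one from the other factor. The cofactors of $pq$, $pr$ and $qr$ in $a$ are less than $n/P^2$, so they are not private. By Lemma~\ref{lem:private}, all three products are private. In particular $p,q,r$ are distinct, and the triples belonging to different members share at most one prime. There are thus at most $T_1$ remaining members.
\end{proof}

\section{The lower bound}

We begin with the primes greater than $P$. Let $f$ be the supremum of all functions $a+b\log x$, with $b\geq0$, that lie below $\pi(x)$ on $[1,\infty)$. Then $f\leq\pi$, and $f(e^t)$ is convex and nondecreasing. Convex hulls of this kind were studied by Pomerance \cite{Pomerance}. Put $R=\pi-f$.

\begin{lemma}[Convex minorant]\label{lem:convex}
We have $R(x)\ll xe^{-c\sqrt{\log x}}$. If $\zeta(s)\neq0$ for $\Re s>7/8$, then $R(x)\ll x^{51/64+\varepsilon}$. Under the Riemann hypothesis, $R(x)\ll x^{1/2}\log x$.
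\end{lemma}

\begin{proof}
Suppose that $\pi(t)=\phi(t)+O(\Delta)$ on $[x/2,2x]$, where $\Delta=o(x/\log x)$, the function $t\phi'(t)$ is increasing, and $\phi'(x)\sim1/\log x$. For a suitable constant $K$, the function
\[
 \phi(x)+x\phi'(x)\log(t/x)-K\Delta
\]
lies below $\pi(t)$ on $[x/2,2x]$ by convexity. It lies below $\pi(t)$ elsewhere by the prime number theorem, since $1+\log w<0.9w$ for $w\notin(1/2,2)$. Hence $R(x)\ll\Delta$. Taking $\phi=\li$ proves the first and third assertions.

For the second, we use the density estimates of Ingham and Huxley \cite{Huxley}. The number of zeros $\rho$ with $\Re\rho\geq\sigma$ and $|\Im\rho|\leq U$ is $O(U^{12(1-\sigma)/5+\varepsilon})$ for $\sigma\geq1/2$, and $O(U^{3(1-\sigma)/(3\sigma-1)+\varepsilon})$ for $\sigma\geq3/4$. Together these give $O(U^{3/13+3(7/8-\sigma)+\varepsilon})$ for $1/2\leq\sigma\leq7/8$. Therefore
\[
 \sum_{|\Im\rho|\leq U}x^{\Re\rho}\ll x^{7/8+\varepsilon}U^{3/13}
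 \qquad(1\leq U\leq x^{1/3}).
\]
With $H=x^{13/128-\varepsilon}$, it follows that
\[
 \sum_{|\Im\rho|\leq H}|\rho|x^{\Re\rho}=o(x),\qquad
 \sum_{H<|\Im\rho|\leq x^{1/3}}\frac{x^{\Re\rho}}{|\rho|}\ll x^{51/64+2\varepsilon}.
\]
Take
\[
 \phi(t)=\pi(x)+\int_x^t\Bigl(1-\sum_{|\Im\rho|\leq H}w^{\rho-1}\Bigr)\frac{dw}{\log w}.
\]
The first estimate gives the two conditions on $\phi'$. The second, with the explicit formula for $\psi$ truncated at height $x^{1/3}$ and partial summation, allows $\Delta=x^{51/64+2\varepsilon}$.
\end{proof}

In particular $f$ is unbounded, and hence strictly increasing for large arguments.

\begin{lemma}[Index sums]\label{lem:triples}
There is a packing $\mathcal H_0$, with all its primes in $(P,3Q_P]$, such that
\[
 |\mathcal H_0|\geq\sum_{P<p\leq y}\bigl(\pi(Q_p)-\pi(p)+1\bigr)-\mathcal E.
\]
In the three cases of Lemma~\ref{lem:convex}, $\mathcal E$ is respectively $O(n^{2/3}e^{-c\sqrt L})$, $O(n^{115/192+\varepsilon})$ and $O(n^{1/2}L)$.
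\end{lemma}

\begin{proof}
Let $p_i$ be the $i$th prime. For $P<p_i\leq y$ put $t_i=\lfloor f(p_i)+2f(Q_{p_i})\rfloor$. Since $f(e^t)$ is convex and $p_i\leq Q_{p_i}$, the sequence $t_i$ is nonincreasing. Let $\mathcal H_0$ consist of all $\{p_i,p_j,p_k\}$ with
\[
 P<p_i\leq y,\qquad i<j<k,\qquad i+j+k=t_i.
\]
For such a triple, $f(p_j)+f(p_k)\leq j+k\leq2f(Q_{p_i})$. Convexity gives $\sqrt{p_jp_k}\leq Q_{p_i}$, so the product is at most $n$. Also $k\leq2\pi(Q_{p_i})$, whence $p_k\leq3Q_P$.

Two triples with the same least index have the same sum, so they cannot share two primes. If the least indices are $i<i'$, a shared pair must be the pair $j,k$ of the first triple. The remaining index of the second is then $t_{i'}-j-k\leq i<i'$, which is impossible.

Finally, the number of triples with least prime $p=p_i$ is at least
\[
 \tfrac12(t_i-3i)-1\geq\pi(Q_p)-\pi(p)-R(Q_p)-R(p)-2.
\]
Summing over $p$ and using Lemma~\ref{lem:convex} gives the stated errors.
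\end{proof}

We now extend a packing by elements whose least prime factor is at most $P$. Choose $z$ with $n^\beta\leq z\leq n^{1/5}$, and put
\[
 P_0=zL^{-10},\qquad E=\sqrt{nz}\,L^{-20},\qquad
 h_p=\frac E{pQ_p}=L^{-20}\sqrt{z/p}.
\]
For $P_0<p\leq P$ we have $n^{-1/25}\leq h_p\leq L^{-15}$. We assume that
\begin{equation}\label{eq:PNT}
 |\pi(t)-\li(t)|\leq h_p^2\,t\qquad(P_0<p\leq P,\ t\geq p).
\end{equation}
We also fix a packing $\mathcal H$ of primes greater than $P$ such that
\begin{equation}\label{eq:degree}
 \text{each prime is in at most $En^{-1/5}L^{-5}$ triples containing a prime above $n^{2/5}/4$.}
\end{equation}
Discard the triples that contain two primes with product at most $\sqrt n$; there are at most $\sqrt n$ of them. The products of the other triples are the first members of our set $A$.

There follows one stage for each prime $p\in(P_0,P]$, in increasing order. At stage $p$, write $Q=Q_p$, $h=h_p$ and $X=hQ/\log Q$. For each $\theta\in h\mathbb Z$ with $hL^2\leq\theta\leq\log(1/h)$, form the two \emph{opposite blocks}
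\[
 I=(Qe^{-\theta-h},Qe^{-\theta}],\qquad J=(Qe^{\theta-h},Qe^\theta].
\]
The blocks of one stage are disjoint. They lie in $(n^{0.35},\sqrt n)$, and each of their members $u$ has $pu\geq E/2>\sqrt n$. The blocks $I$ contain all but $O(hL^2Q)$ of the integers up to $Q$.

Every $p$-rough composite in $I$ is called \emph{eligible}. A composite $u\in J$ is eligible if $\theta\leq1$ and $P^-(u)\geq pe^{4\theta}$. We add to $A$ numbers $puq$, where $q$ is a prime in one block and $u$ is a prime or an eligible composite in the opposite block. These satisfy
\begin{equation}\label{eq:window}
 ne^{-2h}<puq\leq n.
\end{equation}
We obey two rules:
\begin{enumerate}
\item[(R1)] within a stage, each member of a block is used at most once;
\item[(R2)] no product of two distinct primes, at least one of which exceeds $y$, divides both the new element and an element already present.
\end{enumerate}
Call $puq$ \emph{mixed} if $u$ is composite. In that case $p^2\leq u\leq eQ$ and $q>Q/3$. It follows that
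\begin{equation}\label{eq:mixed}
 p\ll n^{1/5},\qquad q>n^{2/5}/4,\qquad
 \text{$u$ has at most four prime factors, all below $y$.}
\end{equation}
After the last stage we add all primes in $(\sqrt n,n]$.

\begin{lemma}\label{lem:valid}
Any set $A$ formed in this way is strongly $2$-primitive.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:private}. The primes added last divide no other member. For a product of three distinct primes, it suffices that each product of two of them is private. For the triples added during the stages this is (R2).

Let $\ell,\ell'$ lie in a triple of $\mathcal H$. They lie in no other triple of $\mathcal H$. If $\ell\ell'$ divided an added element $puq$, then (R2) would force $\ell,\ell'\leq y$. As both exceed $p$, we would have $\ell\ell'\mid u$, although $u<\sqrt n<\ell\ell'$.

Now let $a=puq$ be mixed. By (R2), $\ell q$ is private for every prime $\ell\mid pu$. Every factorisation of $a$ has a factor divisible by some such $\ell q$, except for $a=(pu)q$. It remains to show that $pu$ is private. It has at least three prime factors, all below $y$ and one of them at most $P$, so it can divide only a mixed element $p'u'q'$. Then $pu\mid p'u'$. Proper divisors of $p'u'$ are at most $u'<\sqrt n<pu$, so $pu=p'u'$. Hence $p=p'$ and $u=u'$, and (R1) shows that the element is $a$.
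\end{proof}

The next lemma shows that (R2) forbids little, however the earlier choices were made.

\begin{lemma}[Congestion]\label{lem:congestion}
Let $K$ be a block of stage $p$, with parameter $\theta$, and let $\ell\geq p$. The number of mixed elements $p'u'q$ with $p'\leq p$, $p'<\ell$, $\ell\mid u'$ and $q\in K$ is
\[
 \ll\frac XL\sqrt{\frac p\ell}\left(\theta+\log\frac\ell p\right).
\]
There are none if $\ell=p$ and $K=I$.
\end{lemma}

\begin{proof}
Write $K=(xe^{-h},x]$ and $d=\log(x/Q_\ell)$, so that $d\leq\theta+\frac12\log(\ell/p)$. Consider such an element, formed from blocks with parameter $\theta'$. Either $q>Q_{p'}$, or $q>Q_{p'}e^{-1.2\theta'}$ and $\ell\geq p'e^{4\theta'}$. In both cases
\[
 d\geq\log(q/Q_\ell)\geq\tfrac15\log(\ell/p')>0.
\]
This proves the last assertion, and shows that $\ell e^{-5d}\leq p'<\ell$. Moreover, $Q_{p'}<3x$ gives $h_{p'}=hQ_{p'}/Q\leq3he^d$.

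Fix $p'$. By \eqref{eq:window}, the $p'$-rough integer $u'/\ell$ lies in a fixed interval of length
\[
 \ll he^d\,\frac n{p'\ell x}=\frac{hQ_\ell}{p'}.
\]
If there is any such integer, then $n/(p'\ell x)\gg p'$, so the right side is $\gg hp'\geq n^{0.08}$. The sieve therefore allows $O(hQ_\ell/(p'L))$ values of $u'$, and each is used at most once. Sum over $p'>P_0$ by \eqref{eq:BT}, and use $hQ_\ell/L\ll X\sqrt{p/\ell}$.
\end{proof}

Call a prime $q$ in a block of stage $p$ \emph{free} if $pq$ divides no element present at the start of that stage. By Lemma~\ref{lem:congestion} with $\ell=p$, all primes in $I$ are free, as are all but $O(X\theta/L)$ of those in $J$. Let $\pi_I,\pi_J$ count the free primes in the two blocks, and let $c_I,c_J$ count the eligible composites.

For $\eta\geq h$, the sieve and \eqref{eq:BT} show that a block below $3Q$ contains
\begin{equation}\label{eq:near}
 O(X\eta/L)\quad\text{composites $u$ with }p\leq P^-(u)\leq pe^\eta.
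\end{equation}
Combine this with \eqref{eq:PNT} and Lemma~\ref{lem:rough}, noting that $h^2Q\ll X\theta/L$. For $\theta\leq1$ we obtain
\begin{equation}\label{eq:counts}
 (\pi_I,c_I,\pi_J,c_J)=X\bigl(e^{-\theta},\ \kappa_pe^{-\theta},\ e^\theta,\ \kappa_pe^\theta\bigr)+O(X\theta/L).
\end{equation}
For $\theta>1$ we use $\theta\leq0.11\log Q$ and $\kappa_p\leq1+o(1)$. The same estimates then give
\begin{equation}\label{eq:far}
 \pi_I+c_I\leq X,\qquad \pi_J\geq0.8e^\theta X>2X.
\end{equation}
In all cases,
\begin{equation}\label{eq:supply}
 \pi_I\leq\pi_J,\qquad \pi_I+c_I\leq\pi_J+c_J.
\end{equation}

\begin{lemma}[Matching opposite blocks]\label{lem:match}
Put $Y=XL^{-3}$. Elements can be added from $I$ and $J$, subject to \textup{(R1)} and \textup{(R2)}, so that at most $(c_I-\pi_J)_++2Y+2p$ of the $p$-rough members of $I$ are unused. If $\pi_J-c_I\geq Y$, at most $2p$ are unused.
\end{lemma}

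\begin{proof}
Let $u$ be an eligible composite, and $q$ an unused free prime in the opposite block. Rule (R2) forbids $puq$ only if $\ell q$ divides an existing element for some $\ell\mid u$ with $\ell>p$. That element either comes from $\mathcal H$ or is counted in Lemma~\ref{lem:congestion}. By \eqref{eq:degree} and \eqref{eq:mixed}, the number of forbidden $q$ is therefore
\begin{equation}\label{eq:forbidden}
 \ll XL^{-4}+\frac{X(1+\theta)}L\left(\frac p{P^-(u)}\right)^{1/3}.
\end{equation}

First match the eligible composites of $I$ to free primes of $J$, in nondecreasing order of least prime factor. By \eqref{eq:near}, only $o(X)$ of them have $P^-(u)\leq pL^{12}$. Each of these finds a partner, since \eqref{eq:forbidden} is $o(\pi_J)$. For all later ones \eqref{eq:forbidden} is $o(Y)$. We can thus continue until the composites are exhausted or fewer than $Y$ free primes remain. This leaves at most $(c_I-\pi_J+Y)_+$ composites in $I$, and at least $(\pi_J-c_I)_+$ free primes in $J$.

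Next, if $\theta\leq1$, match the eligible composites of $J$ to primes of $I$ in the same way; here $\pi_I\gg X$. For every $\theta$, the number of primes left in $I$ is now at most
\[
 \max(\pi_I-c_J,Y)\leq\max(\pi_J-c_I,Y),
\]
by \eqref{eq:supply}. So it exceeds the number of free primes left in $J$ by at most $Y$, and does not exceed it at all if $\pi_J-c_I\geq Y$.

Finally, match the remaining primes $q\in I$ to the remaining free primes $q'\in J$ for as long as (R2) permits. A pair is forbidden only if some $\ell qq'$ is already present, and then $\ell<2p$ by \eqref{eq:window}. Since $\ell q$ divides at most one element, each $q$ has at most $2p$ forbidden partners. If any prime of $I$ is left at the end, at most $2p$ free primes of $J$ are therefore left. Both bounds follow.
\end{proof}

\begin{proposition}\label{prop:lower}
Under \eqref{eq:PNT} and \eqref{eq:degree},
\begin{align}
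 F(n)&\geq\pi(n)+|\mathcal H|+\sum_{p\leq P}\Phi(Q_p,p)-(1+o(1))D-O(\sqrt{nz}\,L^{-5}),\label{eq:lowerF}\\
 T(n)&\geq|\mathcal H|+\sum_{p\leq P}\pi(Q_p)-O(\sqrt{nz}\,L^{-5}).\label{eq:lowerT}
\end{align}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:match} to each pair of opposite blocks in turn. The resulting set is strongly $2$-primitive by Lemma~\ref{lem:valid}. We count the pairs $(p,u)$, with $p\leq P$ and $u\leq Q_p$ a $p$-rough integer, that were not used.

The primes $p\leq P_0$ contribute $O(\sqrt{nP_0})=O(\sqrt{nz}\,L^{-5})$. Integers outside the blocks contribute $O(\sum_ph_pL^2Q_p)=O(EL^2)$. Each stage has at most $n^{0.05}$ blocks, so the terms $2p$ in Lemma~\ref{lem:match} total $O(P^2n^{0.05})=O(\sqrt n)$.

There remain the blocks with $\pi_J-c_I<Y$. By \eqref{eq:kappa}, \eqref{eq:counts}, \eqref{eq:far} and the monotonicity of $\kappa$, these have $p\leq2n^\beta$ and $\theta\ll(\log L)/L$. For each of them,
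\[
 (c_I-\pi_J)_++2Y\leq X(\kappa_p-1-2\theta)_++O\bigl(X(\log L)^2L^{-2}\bigr).
\]
Summing over $\theta$, which runs through positive multiples of $h$, gives at most
\[
 \frac Q{\log Q}\,\frac{(\kappa_p-1)_+^2}4+O\bigl(Q(\log L)^3L^{-4}\bigr).
\]
The sum of this over $P_0<p\leq2n^\beta$ is at most $(1+o(1))D$. The discarded triples and the omitted primes up to $\sqrt n$ cost only $O(\sqrt n)$. This proves \eqref{eq:lowerF}.

For \eqref{eq:lowerT}, run the construction using only the final step in the proof of Lemma~\ref{lem:match}. Since $\pi_I\leq\pi_J$, at most $2p$ primes of each block $I$ are unused. By (R2), the triples obtained form a packing together with the retained part of $\mathcal H$. The losses are those counted in the second paragraph of this proof, and the discarded triples.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:quasi}]
The upper bound follows from Lemma~\ref{lem:private}, Proposition~\ref{prop:upper} and \eqref{eq:D}. For the lower bound take $\mathcal H=\mathcal H_0$. Condition \eqref{eq:degree} holds because $3Q_P<n^{2/5}/4$. By \eqref{eq:N}, Lemma~\ref{lem:triples} and \eqref{eq:lowerF},
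\[
 F(n)\geq N(n)-(1+o(1))D-\mathcal E-O(\sqrt{nz}\,L^{-5})
\]
whenever \eqref{eq:PNT} holds.

Under the Riemann hypothesis, $\pi(t)-\li(t)\ll t^{1/2}\log t$. Since $\beta>1/10$, we may take $z=n^\beta$, and the last two terms are then $o(D)$. Also $\sum_{j\geq5}N_j(n)\leq n^{5/9}=o(D)$. This proves Theorem~\ref{thm:main}.

If $\zeta(s)\neq0$ for $\Re s>7/8$, then $\pi(t)-\li(t)\ll t^{7/8}\log t$. Since $0.18>7/40$, we may take $z=n^{0.18}$. Now $D$, $\sqrt{nz}=n^{0.59}$ and $\sum_{j\geq4}N_j(n)\leq n^{4/7}$ are all $O(n^{115/192})$. This proves Theorem~\ref{thm:quasi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uncond}]
Take $z=n^{1/5}$. Then $h_p^2\geq L^{-140}$, so \eqref{eq:PNT} holds unconditionally. Let $\mathcal H$ be a packing attaining $T_1$. A prime is the least member of at most $Q_P=n^{2/5}L^{-50}$ of its triples. It lies in at most $y$ others, because these have distinct least members. So \eqref{eq:degree} holds, and Propositions~\ref{prop:upper2} and \ref{prop:lower} give
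\[
 F(n)=\pi(n)+T_1+\sum_{p\leq P}\Phi(Q_p,p)+O(n^{3/5}L^{-5}).
\]
In any packing, a triple is determined by its two least primes $p<q$, and these satisfy $q\leq Q_p$. Hence $T(n)\leq N_2(n)$ and $T(n)\leq T_1+\sum_{p\leq P}\pi(Q_p)$. By \eqref{eq:lowerT}, the second inequality is sharp up to $O(n^{3/5}L^{-5})$. Moreover,
\[
 \sum_{p\leq P}\bigl(\Phi(Q_p,p)-\pi(Q_p)\bigr)=\sum_{j\geq3}N_j(n)+O(P^2)=N_3(n)+O(n^{4/7}).
\]
Thus $F(n)=\pi(n)+T(n)+N_3(n)+O(n^{3/5}L^{-5})$, and \eqref{eq:layers} gives the first assertion. Lemma~\ref{lem:triples} gives the bound for $N_2(n)-T(n)$, since the primes $p\leq P$ contribute only $O(\sqrt{nP})$ to $N_2(n)$.

Finally, the prime number theorem yields
\[
 N_2(n)=\iint_{\substack{n^{1/4}\leq s\leq t\\ st^2\leq n}}\frac{ds\,dt}{\log s\log t}
 +O(n^{2/3}e^{-c\sqrt L}).
\]
Substitute $s=yx_1$ and $t=yx_2$, and expand in powers of $1/L$. All the logarithmic moments that occur converge, because for $(a,b)$ near the origin
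\[
 \iint_{\substack{0<x_1\leq x_2\\ x_1x_2^2\leq1}}x_1^ax_2^b\,dx_1\,dx_2=\frac3{(a+b+2)(2a-b+1)}.
\]
The coefficient of $n^{2/3}L^{-2-k}$ is the value at the origin of $9(-3)^k\sum_{i+j=k}\partial_a^i\partial_b^j$ applied to the right side. For $k=0$ and $k=1$ this gives $27/2$ and $81$.
\end{proof}

\end{document}
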